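\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hist}{\operatorname{hist}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\AND}{\mathbf{AND}}
\newcommand{\hC}{\widehat C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title{A Short Proof of the Tight Bounds for Sparsifying Random CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparsifier of a CSP instance is a small weighted instance that gives every assignment the same value, up to a factor $1\pm\eps$. Brakensiek, Guruswami and Putterman determined how small a sparsifier of a \emph{random} instance can be, for every predicate, in the $r$-partite model and in the uniform model. Their upper bounds trap the predicate between two decomposable predicates and count the low-weight codewords of each, with separate structural arguments for the two models.

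We give a short, self-contained proof of the whole classification. One argument covers both models, all finite domains and all nonnegative real-valued predicates. We expand the predicate as a polynomial around the most frequent symbols of an assignment. Each monomial is the indicator of a box, and a mixing lemma that does not depend on the predicate bounds the sampling error of every box. The proof also improves the dependence on the error from $\eps^{-3}$ to $\eps^{-2}$.
\end{abstract}

\section{Introduction}

\subsection{Background}

Bencz\'ur and Karger \cite{BK96} showed that all cuts of a graph can be approximated by a weighted subgraph with nearly linearly many edges. Kogan and Krauthgamer \cite{KK15} asked the same question for constraint satisfaction problems (CSPs). Fix a predicate $f\colon D^r\to\R_{\ge0}$; an ordinary relation is a predicate with values in $\{0,1\}$. An instance $C$ puts a weight $C(x)\ge0$ on each $r$-tuple $x$ of distinct variables, and its size $|C|$ is the number of nonzero weights. The value of an assignment $\psi$ is
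\[
  \sat_C(\psi)=\sum_x C(x)\,f(\psi(x)),\qquad\text{where }\psi(x)=(\psi(x_1),\dots,\psi(x_r)).
\]
An instance $\hC$ is a \emph{$(1\pm\eps)$ sparsifier} of $C$ if $\sat_{\hC}(\psi)\in(1\pm\eps)\,\sat_C(\psi)$ for all $\psi$.

The worst-case size of a sparsifier was found for binary relations in \cite{FK17,BZ20} and for further families in \cite{KPS24,KPS25}. Brakensiek and Guruswami \cite{BG25} then showed that for every relation it is governed by a parameter called non-redundancy; see \cite{LMW26} for a sharper bound. That parameter is hard to determine even for small relations.

Random instances behave much better. Brakensiek, Guruswami and Putterman \cite{BGP25} classified their sparsifiability completely, and the exponents are integers that can be read off from the predicate. The proof is long. In each model it identifies symbols that are irrelevant to the extremal satisfying tuples, builds two decomposable predicates that sandwich $f$, proves a codeword counting bound for both, and shows that the sandwich is tight unless the value is large. We know of no other proof. Our purpose is to show that a polynomial expansion and one estimate for product sets can replace these steps.

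\subsection{Our Results}

A \emph{random instance} consists of $m$ independent constraints of equal weight. In the \emph{$r$-partite model} there are disjoint sets $V_1,\dots,V_r$ of $n$ variables, and each constraint is uniform in $V_1\times\dots\times V_r$. In the \emph{uniform model} there are $n$ variables, and each constraint is a uniform $r$-tuple of distinct variables.

Throughout, $f$ is fixed and not identically zero, $n$ is large, and constants may depend on $f$. The parameters $m\ge1$ and $\eps\in(0,1)$ may depend on $n$. ``With high probability'' means with probability $1-o(1)$ as $n\to\infty$.

\paragraph{The $r$-Partite Model}
Here the coordinates may have different domains $D_1,\dots,D_r$. A \emph{generalized $\AND_\ell$} in $f$ consists of nonempty sets $E_i\subseteq D_i$ and a set $T$ of $\ell$ coordinates, with $E_i=\{a_i,d_i\}$ of size two for $i\in T$, such that a tuple $t\in\prod_iE_i$ has $f(t)\ne0$ exactly when $t_i=a_i$ for all $i\in T$. It is \emph{balanced} if these nonzero values are equal. It is a \emph{restriction to $\AND_\ell$} if $|E_i|=1$ for all $i\notin T$.

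\begin{theorem}[{cf.\ \cite[Theorems 1.3, 1.4 and 8.4]{BGP25}}]\label{thm:partite}
Let $c$ be the largest $\ell$ such that $f$ has a restriction to $\AND_\ell$. Let $\widehat c=c$ if every generalized $\AND_c$ in $f$ is balanced (as holds for every relation), and let $\widehat c=c+1$ otherwise. A random $r$-partite instance $C$ satisfies the following with high probability.
\begin{enumerate}
\item $C$ has a $(1\pm\eps)$ sparsifier of size at most $\min(m,O(n^{\widehat c}\log n/\eps^2))$.
\item For a constant $\eps_0>0$, every $(1\pm\eps_0)$ sparsifier of $C$ has size $\Omega(\min(m,n^{\widehat c}))$.
\end{enumerate}
\end{theorem}

\paragraph{The Uniform Model}
Here the answer also depends on the symmetrization $\Sym(f)$, and it need not be monotone in $m$. We use the terminology of \cite{BGP25}, which is recalled in Section~\ref{sec:dictionary}.

\begin{theorem}[{cf.\ \cite[Theorems 1.5 and 8.3]{BGP25}}]\label{thm:uniform}
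Let $f$ be precisely $k$-plentiful and put $c=r-k$. There are constants $K,\eps_0>0$ such that a random uniform instance $C$ satisfies the following with high probability.
\begin{enumerate}
\item Suppose $f$ is marginally balanced. Then $C$ has a $(1\pm\eps)$ sparsifier of size at most $\min(m,O(n^c\log n/\eps^2))$, and every $(1\pm\eps)$ sparsifier has size $\Omega(\min(m,n^c))$.
\item Suppose $\Sym(f)$ is not marginally balanced. Then $C$ has a $(1\pm\eps)$ sparsifier of size at most $\min(m,O(n^{c+1}/\eps^2))$, and every $(1\pm\eps_0)$ sparsifier has size $\Omega(\min(m,n^{c+1}))$.
\item Suppose $\Sym(f)$ is marginally balanced and $f$ is not. If $m\ge Kn^{c+1}/\eps^2$, then $C$ has a $(1\pm\eps)$ sparsifier of size $O(n^c\log n/\eps^2)$. If $m\le n^{c+1}$, then every $(1\pm\eps_0)$ sparsifier has size $\Omega(m)$.
\end{enumerate}
\end{theorem}

\paragraph{Remarks}
Where the proofs in \cite{BGP25} give size $\widetilde O(n^c/\eps^3)$, ours gives $O(n^c\log n/\eps^2)$. As in \cite{BGP25}, the sparsifiers are reweighted sub-instances of $C$, except in the third case of Theorem~\ref{thm:uniform}. The lower bounds hold for sparsifiers built from any constraints of the model, whether or not they occur in $C$.

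\subsection{Technical Overview}

\subsubsection{The Difficulty}

The main task is to show that, for a balanced predicate, about $n^c\log n$ random constraints sparsify the complete instance. A union bound over assignments needs $n^{c+1}$ constraints, and a finer count does not help.

For example, take the Boolean $3$-partite predicate
\[
  f(z)=z_1+z_2-z_1z_2-z_1z_2z_3,
\]
which has $c=1$. Let $A_i\subseteq V_i$ be the set of variables assigned $1$, and suppose that its density $\alpha_i$ is at most $1/2$. The satisfied fraction of the complete instance is $\Theta(\alpha_1+\alpha_2)$. If $|A_1|=|A_2|=1$, this fraction is $O(1/n)$, and yet the exponentially many choices of $A_3$ all satisfy different sets of constraints.

\subsubsection{Monomials and Boxes}

We estimate each monomial separately. In the example, the monomials are the indicators of the boxes
\[
  A_1\times V_2\times V_3,\qquad V_1\times A_2\times V_3,\qquad A_1\times A_2\times V_3,\qquad A_1\times A_2\times A_3 .
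\]
Lemma~\ref{lem:mixing} says that $O(n^c\log n/\eps^2)$ samples estimate the measure of every box $B$ to within $O(\eps\,\tau(B))$. Here $\tau(B)$ is the smallest product of $c$ side densities if $B$ has at most $c$ proper sides, and the \emph{second} smallest such product otherwise. In the example $\tau\le\max(\alpha_1,\alpha_2)$ for all four boxes, which finishes the proof.

In general we must show that $\tau(B)$ is at most a constant times the value of the assignment whenever the monomial of $B$ has a nonzero coefficient. This is Lemma~\ref{lem:monomial}, and the reason is easiest to see in the $r$-partite model. Consider the subcube spanned by a monomial of degree greater than $c$. If it contains a satisfying tuple of weight less than $c$, or two of weight $c$, then these tuples supply the required value. Otherwise, by balance, $f$ is a multiple of $\AND_c$ on the subcube. It then has degree at most $c$ there, so the coefficient vanishes.

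\subsubsection{Relation to Earlier Work}

The classification is due to \cite{BGP25}, as are the notions of rigidity and balance, the coarse bound $n^{c+1}$, and the passage through the complete instance. Our lower bounds are condensed versions of theirs: pin $c$ variables, then change variables that the sparsifier does not see. The use of $\AND$ as an obstruction goes back to \cite{FK17,BZ20}.

The new part is the proof of the sharp upper bound through Lemmas~\ref{lem:mixing} and~\ref{lem:monomial}, and its ingredients have precedents. Treating a predicate one monomial at a time is standard in the refutation of random CSPs \cite{AOW15}. Pelleg and \v Zivn\'y \cite{PZ21} sparsify all predicates, but with additive error. The union bound that starts Lemma~\ref{lem:mixing} is the familiar discrepancy argument for random graphs \cite{FKS89}; see \cite{FW95,ZZ19} for mixing and discrepancy in random hypergraphs. The last case of that lemma encloses a box in a larger one, which is all that remains of the sandwiching in \cite{BGP25}.

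\subsection{Open Questions}

\begin{enumerate}
\item Can the factor $\log n$ be removed by choosing constraints non-independently?
\item In the third case of Theorem~\ref{thm:uniform}, can the sparsifier always be a sub-instance of $C$?
\end{enumerate}

\subsection*{Outline}

Section~\ref{sec:prelim} sets up one notation for both models. Section~\ref{sec:complete} treats the complete instance. Section~\ref{sec:random} passes to random instances and derives Theorems~\ref{thm:partite} and~\ref{thm:uniform}. The only external results used are two textbook concentration inequalities.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Partition the coordinates $[r]$ into \emph{sorts}. Each sort has its own $n$ variables and its own finite set of symbols, and different sorts share neither. Write $V_i$ and $D_i$ for the variables and symbols of the sort of coordinate $i$, and let $D=\bigcup_iD_i$. The uniform model has one sort. The $r$-partite model has $r$ sorts, once its symbols are renamed to make the domains disjoint. Nothing is lost by reading the proofs with the uniform model in mind.

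A \emph{tuple} is an element of $D_1\times\dots\times D_r$. A \emph{scope} is an element of $V_1\times\dots\times V_r$ with distinct entries, and $\cX$ is the set of scopes. Thus $n^r/2\le|\cX|\le n^r$. An assignment maps each $V_i$ to $D_i$. We scale $f$ to take values in $[0,1]$, and $\supp f$ is the set of tuples on which it is nonzero.

An instance is a weight function on $\cX$, and $C(B)$ denotes the total weight of the scopes in a set $B$. The \emph{complete instance} $\mu$ is the uniform distribution on $\cX$. A random instance puts weight $1/m$ on each of $m$ independent samples from $\mu$, which we call its constraints.

A \emph{rearrangement} permutes the coordinates within each sort. Let $\bar f$ be the average of $f$ over all rearrangements. Since $\mu$ is invariant under rearrangements, $\sat_\mu$ is the same for $f$ and for $\bar f$.

\subsection{Concentration Bounds}

Both bounds can be found in \cite[Theorems 2.10 and 6.2]{BLM13}.

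\begin{fact}[Bernstein]\label{fact:bernstein}
Let $Y$ be the average of $m$ i.i.d.\ random variables in $[0,1]$ with mean $p$, and let $z>0$. With probability at least $1-2e^{-z}$ we have $|Y-p|\le\sqrt{2pz/m}+z/m$.
\end{fact}

\begin{fact}[McDiarmid]\label{fact:mcdiarmid}
Let $Z$ be a function of $m$ independent inputs that changes by at most $b$ when one input is changed. Then $\Pr[Z\le\E Z-\delta]\le\exp(-2\delta^2/(mb^2))$ for all $\delta>0$.
\end{fact}

\section{Sparsifiability of the Complete Instance in Both Models}\label{sec:complete}

\subsection{Exponent, Rigidity and Balance}

A \emph{base} is a tuple $d$ that is constant on each sort, and its entries are the \emph{base symbols}. The \emph{weight} $|t|_d$ of a tuple $t$ is the number of $i$ with $t_i\ne d_i$. We write $s\preceq_d t$ if every non-base symbol occurs in $s$ at most as often as in $t$.

\begin{definition}\label{def:exponent}
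The \emph{exponent} of $f$ is the least integer $c$ such that, for every base $d$ and every $t\in\supp f$, some $s\in\supp f$ has $s\preceq_dt$ and $|s|_d\le c$.
\end{definition}

From now on $c$ denotes the exponent of $f$.

\begin{definition}\label{def:balance}
Let $T\subseteq[r]$ have size $c$, let $a\in\prod_{i\in T}D_i$, and let $E\subseteq D$ meet every $D_i$ and contain no entry of $a$. A tuple \emph{fits} the triple $(T,a,E)$ if its entries outside $E$ form a sub-multiset of the entries of $a$. The triple is \emph{rigid} if every fitting tuple in $\supp f$ has exactly $c$ entries outside $E$.

Let $E^{\bar T}=\prod_{i\notin T}(E\cap D_i)$. The predicate $f$ is \emph{balanced} if, for every rigid triple, $f(a,u)$ is the same for all $u\in E^{\bar T}$.
\end{definition}

The supports of $f$ and $\bar f$ agree up to rearrangement, so the two predicates have the same exponent and the same rigid triples. A rearrangement of a rigid triple is rigid, so if $f$ is balanced then so is $\bar f$.

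\begin{theorem}\label{thm:complete}
There are constants $K,\eps_0>0$ for which the following hold.
\begin{enumerate}
\item\label{it:lower} If $\bar f$ is not balanced, then every $(1\pm\eps_0)$ sparsifier of $\mu$ has size $\Omega(n^{c+1})$.
\item\label{it:coarse} If $m\ge Kn^{c+1}/\eps^2$, then with high probability a random instance is a $(1\pm\eps)$ sparsifier of $\mu$.
\item\label{it:sharp} If $f$ is balanced, the same conclusion holds for all $m\ge Kn^c\log n/\eps^2$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the Lower Bound}\label{sec:pin}

All of our lower bounds use the following setup. Fix a rigid triple $(T,a,E)$, an instance $C$, and a $(1\pm\eps)$ sparsifier $\hC$ of $C$. A \emph{placement} is a sequence of variables $y=x_T$ with $x\in\cX$; there are $\Theta(n^c)$ placements. A \emph{$y$-assignment} gives the values $a$ to $y$ and values in $E$ to all other variables.

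Let $\cX_y$ be the set of scopes that contain all variables of $y$, in any positions. Let $N(y)$ be the set of variables outside $y$ that occur in some $x\in\cX_y$ with $\hC(x)>0$. Each scope lies in at most $r^c$ of the sets $\cX_y$, so
\begin{equation}\label{eq:count}
  \sum_y|N(y)|\le r^{c+1}|\hC|.
\end{equation}

\begin{lemma}\label{lem:pin}
Under a $y$-assignment, every scope outside $\cX_y$ has value $0$. If two $y$-assignments $\psi,\psi'$ agree on $N(y)$, then $|\sat_C(\psi)-\sat_C(\psi')|\le2\eps\,C(\cX_y)$.
\end{lemma}

\begin{proof}
If $x\notin\cX_y$, then $\psi(x)$ fits and has fewer than $c$ entries outside $E$, so $f(\psi(x))=0$ by rigidity. It follows that $\sat_{\hC}(\psi)=\sat_{\hC}(\psi')$. This common value differs from $\sat_C(\psi)$ by at most $\eps\,\sat_C(\psi)\le\eps\,C(\cX_y)$, and likewise for $\psi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}, Item~\ref{it:lower}]
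Take a rigid triple for which $\bar f(a,\cdot)$ is not constant on $E^{\bar T}$. For $p\in\R_{\ge0}^E$ that sums to $1$ on each $E\cap D_i$, let
\[
  P(p)=\sum_{u\in E^{\bar T}}\bar f(a,u)\prod_{i\notin T}p(u_i).
\]
Suppose $P$ were a constant $\gamma$. The polynomial $\sum_u(\bar f(a,u)-\gamma)\prod_{i\notin T}p(u_i)$ is homogeneous in the indeterminates of each sort, so it would vanish on the positive orthant and hence be zero. Any two $u$ that give the same monomial have the same value $\bar f(a,u)$, so $\bar f(a,\cdot)$ would be constant. Therefore there are $p,p'$ with $\Delta=P(p)-P(p')>0$.

Apply the setup above with $C=\mu$, and fix a placement $y$. The value $\bar f(\psi(x))$ depends only on the set of variables of $x$. For a uniform scope $x$, this set has the same distribution given $x\in\cX_y$ as given $x_T=y$. So every $y$-assignment satisfies
\[
  \sat_\mu(\psi)=\mu(\cX_y)\,\E_x\bigl[\bar f(\psi(x))\bigm|x_T=y\bigr].
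\]
Choose random $y$-assignments $\psi,\psi'$ that have the same fixed values on $N(y)$, drawing the remaining variables independently from $p$ and from $p'$ respectively. If $x_T=y$ and $x$ avoids $N(y)$, then $\bar f(\psi(x))-\bar f(\psi'(x))$ has expectation $\Delta$. Only an $O(|N(y)|/n)$ fraction of the scopes with $x_T=y$ meet $N(y)$. By Lemma~\ref{lem:pin},
\[
  2\eps\ge\frac{\E[\sat_\mu(\psi)-\sat_\mu(\psi')]}{\mu(\cX_y)}\ge\Delta-O(|N(y)|/n).
\]
For $\eps\le\Delta/4$ this gives $|N(y)|=\Omega(n)$ for every $y$, and \eqref{eq:count} gives $|\hC|=\Omega(n^{c+1})$.
\end{proof}

\subsection{Proof of the Upper Bounds}

\subsubsection{The Coarse Bound}\label{sec:coarse}

Given an assignment $\psi$, let $\alpha(b)=|\psi^{-1}(b)|/n$ be the \emph{density} of a symbol $b$, and let $d$ be the base formed by a most frequent symbol of each sort. A tuple is \emph{realized} if it equals $\psi(x)$ for some scope $x$, that is, if no symbol occurs in it more often than in $\psi$. Each base symbol occurs in $\psi$ at least $n/|D|\ge r$ times. Hence if $t$ is realized, so is every $s\preceq_dt$.

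\begin{lemma}\label{lem:value}
If $t\in\supp f$ is realized, then some $s\preceq_dt$ with $|s|_d\le c$ satisfies
\[
  \sat_\mu(\psi)=\Omega\Bigl(\prod_{i:\,s_i\ne d_i}\alpha(s_i)\Bigr).
\]
\end{lemma}

\begin{proof}
Take $s\in\supp f$ from Definition~\ref{def:exponent}, and build a scope $x$ with $\psi(x)=s$ one entry at a time. There are $\alpha(s_i)n-j$ choices for $x_i$, where $j<r$ counts the earlier occurrences of $s_i$. This integer is positive because $s$ is realized, so it is at least $\alpha(s_i)n/r$. Thus $\sat_\mu(\psi)\ge f(s)\prod_i(\alpha(s_i)/r)$. Finally, $\alpha(d_i)\ge1/|D|$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}, Item~\ref{it:coarse}]
If $\sat_\mu(\psi)=0$, then $\psi$ has value $0$ in every instance. Otherwise $\sat_\mu(\psi)=\Omega(n^{-c})$ by Lemma~\ref{lem:value}. Apply Fact~\ref{fact:bernstein} with $z=(1+r\ln|D|)n$. For large $K$ we have $z/m\le\eps^2\sat_\mu(\psi)/10$, so the error is at most $\eps\,\sat_\mu(\psi)$. There are at most $|D|^{rn}$ assignments, so the total failure probability is at most $2e^{-n}$.
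\end{proof}

\subsubsection{A Mixing Lemma for Boxes}

Assume $c\ge1$ for the next two lemmas. A \emph{box} is a product $B=A_1\times\dots\times A_r$ of nonempty \emph{sides} $A_i\subseteq V_i$. A side is \emph{proper} if $A_i\ne V_i$. List the densities $|A_i|/n$ in increasing order as $\alpha_1\le\dots\le\alpha_r$, and define
\[
  \tau(B)=\begin{cases}
    \alpha_1\cdots\alpha_{c-1}\,\alpha_c&\text{if $B$ has at most $c$ proper sides,}\\
    \alpha_1\cdots\alpha_{c-1}\,\alpha_{c+1}&\text{otherwise.}
  \end{cases}
\]

\begin{lemma}\label{lem:mixing}
Let $C$ be a random instance with $m\ge6rn^c\ln n/\eps^2$. With high probability, every box $B$ satisfies $|C(B)-\mu(B)|\le5\eps\,\tau(B)$.
\end{lemma}

\begin{proof}
The box with no proper side has no error. At most $(n^\ell+1)^r\le n^{2r\ell}$ boxes have a largest proper side of size $\ell$. Apply Fact~\ref{fact:bernstein} to each of them with $z=3r\ell\ln n$. Except with probability $\sum_{\ell\ge1}2n^{-r\ell}=o(1)$, every box whose largest proper side has density $\beta$ satisfies
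\begin{equation}\label{eq:disc}
  |C(B)-\mu(B)|\le\eps\sqrt{\mu(B)\,\beta n^{1-c}}+\eps^2\beta n^{1-c}.
\end{equation}
Write $\tau=\tau(B)$. We use $\mu(B)\le2\alpha_1\cdots\alpha_r$ and $n^{1-c}\le\alpha_1\cdots\alpha_{c-1}$ in three cases.
\begin{enumerate}
\item $B$ has at most $c+1$ proper sides. Then $\mu(B)\le2\tau$ and $\beta n^{1-c}\le\tau$, so \eqref{eq:disc} is at most $3\eps\tau$.
\item $B$ has more proper sides, and $\alpha_{c+1}\ge\eps$. Then $\mu(B)\le2\alpha_{c+1}\tau$ and $\beta n^{1-c}\le\tau/\alpha_{c+1}$, so \eqref{eq:disc} is again at most $3\eps\tau$.
\item $B$ has more proper sides, and $\alpha_{c+1}<\eps$. Let $B'\supseteq B$ keep the $c+1$ smallest sides of $B$ and replace every other $A_i$ by $V_i$. Then $\tau(B')=\tau$ and $\mu(B')\le2\eps\tau$, so $C(B')\le5\eps\tau$ by the first case. Hence $C(B)$ and $\mu(B)$ both lie in $[0,5\eps\tau]$.\qedhere
\end{enumerate}
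\end{proof}

\subsubsection{Expanding the Predicate}

Fix $\psi$ and its base $d$ as in Section~\ref{sec:coarse}. Write $s\le t$ if $s_i\in\{d_i,t_i\}$ for all $i$; this implies $s\preceq_dt$. Put
\[
  \lambda_t=\sum_{s\le t}(-1)^{|t|_d-|s|_d}f(s).
\]
By inclusion--exclusion, $f(w)=\sum_{t\le w}\lambda_t$ for every tuple $w$. Let $B_t$ be the product whose $i$th side is $\psi^{-1}(t_i)$ if $t_i\ne d_i$, and $V_i$ otherwise. A scope $x$ lies in $B_t$ exactly when $t\le\psi(x)$. So every instance $C$ satisfies
\begin{equation}\label{eq:expand}
  \sat_C(\psi)=\sum_t\lambda_t\,C(B_t).
\end{equation}

\begin{lemma}\label{lem:monomial}
Let $f$ be balanced. If $\lambda_t\ne0$ and $B_t$ contains a scope, then $\tau(B_t)=O(\sat_\mu(\psi))$.
\end{lemma}

\begin{proof}
Renumber the coordinates so that the $i$th side of $B_t$ has density $\alpha_i$, with $\alpha_1\le\dots\le\alpha_r$. The proper sides are the first $|t|_d$. Since $B_t$ contains a scope, $t$ is realized. Since $\lambda_t\ne0$, some $s\le t$ lies in $\supp f$. Applying Lemma~\ref{lem:value} to $s$ gives $\sat_\mu(\psi)=\Omega(\alpha_1\cdots\alpha_c)$. So we are done unless
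\[
  |t|_d>c\qquad\text{and}\qquad\alpha_{c+1}>r\alpha_c .
\]
In that case let $T=[c]$ and $a=t_T$, and let $E$ consist of the base symbols and $t_{c+1},\dots,t_r$. Each non-base symbol of $E$ has density at least $\alpha_{c+1}>r\alpha_c$. So it is not an entry of $a$, and it occurs more than $r$ times in $\psi$. Consequently every tuple that fits $(T,a,E)$ is realized.

Suppose the triple were rigid. For $s\le t$, rigidity gives $f(s)=0$ unless $s_T=a$, and balance gives one common value of $f(s)$ when $s_T=a$. Thus $f(s)$ does not depend on $s_{c+1}$, and the terms of $\lambda_t$ cancel in pairs. This contradicts $\lambda_t\ne0$.

So some fitting tuple in $\supp f$ has at most $c-1$ entries outside $E$. Apply Lemma~\ref{lem:value} to it. The resulting product has at most $c$ factors. Some $j\le c-1$ of them come from distinct positions of $a$, and the others are at least $\alpha_{c+1}$. The product is therefore at least
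\[
  \alpha_1\cdots\alpha_j\,\alpha_{c+1}^{\,c-j}\ \ge\ \alpha_1\cdots\alpha_{c-1}\,\alpha_{c+1}=\tau(B_t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}, Item~\ref{it:sharp}]
If $c=0$, the triple with $T=\emptyset$ and $E=D$ is rigid, so $f$ is constant and the claim is trivial. Otherwise, assume the conclusion of Lemma~\ref{lem:mixing} and fix any $\psi$. Terms of \eqref{eq:expand} in which $\lambda_t=0$ or $B_t$ contains no scope vanish for both $C$ and $\mu$. There are at most $|D|^r$ other terms, each with $|\lambda_t|\le2^r$. Summing over them and using Lemma~\ref{lem:monomial},
\[
  |\sat_C(\psi)-\sat_\mu(\psi)|\le\sum_t|\lambda_t|\cdot5\eps\,\tau(B_t)=O(\eps)\cdot\sat_\mu(\psi).
\]
Rescaling $\eps$ by a constant finishes the proof.
\end{proof}

\section{From the Complete Instance to Random Instances}\label{sec:random}

The next theorem contains the classification in both models.

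\begin{theorem}\label{thm:random}
Fix $L\ge1$. There are constants $K,\eps_0>0$ such that a random instance $C$ satisfies the following with high probability. Constants may depend on $L$.
\begin{enumerate}
\item Suppose $f$ is balanced. Then $C$ has a $(1\pm\eps)$ sparsifier of size at most $\min(m,O(n^c\log n/\eps^2))$, and every $(1\pm\eps)$ sparsifier has size $\Omega(\min(m,n^c))$.
\item Suppose $\bar f$ is not balanced. Then $C$ has a $(1\pm\eps)$ sparsifier of size at most $\min(m,O(n^{c+1}/\eps^2))$, and every $(1\pm\eps_0)$ sparsifier has size $\Omega(\min(m,n^{c+1}))$.
\item Suppose $\bar f$ is balanced and $f$ is not. If $m\ge Kn^{c+1}/\eps^2$, then $C$ has a $(1\pm\eps)$ sparsifier of size $O(n^c\log n/\eps^2)$. If $m\le Ln^{c+1}$, then every $(1\pm\eps_0)$ sparsifier has size $\Omega(m)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the Lower Bounds}

Call a constraint of a random instance \emph{$j$-isolated} if it shares fewer than $j$ variables with each of the other $m-1$ constraints.

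\begin{lemma}\label{lem:isolated}
Let $1\le j\le r$ and $m\le Ln^j$. With high probability, $\Omega_L(m)$ constraints are $j$-isolated.
\end{lemma}

\begin{proof}
If $m<n^{1/3}$, then with probability $1-O(m^2/n)$ no two constraints share a variable. So assume $m\ge n^{1/3}$. A random scope shares $j$ or more variables with a given scope with probability $O(n^{-j})$. Hence the number $Z$ of $j$-isolated constraints has $\E Z\ge m(1-O(n^{-j}))^m=\Omega_L(m)$.

Adding a constraint raises $Z$ by at most $1$. It lowers $Z$ by at most $\binom rj$, because each set of $j$ variables lies in at most one $j$-isolated constraint. So replacing a constraint changes $Z$ by $O(1)$, and Fact~\ref{fact:mcdiarmid} gives $Z\ge\E Z/2$ with probability $1-e^{-\Omega_L(m)}$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:random}]
Let $\hC$ be a $(1\pm\eps)$ sparsifier of $C$. We use the notation of Section~\ref{sec:pin}.

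\emph{Item 1.} Since $f\ne0$, we have $|\hC|\ge1$, which settles $c=0$. For $c\ge1$, the minimality of $c$ provides a base $d$ and a tuple $t\in\supp f$ of weight $c$ such that no $s\preceq_dt$ in $\supp f$ has smaller weight. Let $T=\{i:t_i\ne d_i\}$ and let $E$ be the set of base symbols. Then $(T,t_T,E)$ is rigid.

For a constraint $x$ of $C$ and $y=x_T$, the $y$-assignment $\psi$ has $\psi(x)=t$, so its value is positive. Lemma~\ref{lem:pin} then forces $\hC(\cX_y)>0$. By Lemma~\ref{lem:isolated} with $j=c$, the first $\min(m,n^c)$ constraints yield $\Omega(\min(m,n^c))$ distinct placements $y$. Each scope of $\hC$ serves at most $r^c$ of them.

\emph{Item 3.} We use only that $f$ is not balanced and that $m\le Ln^{c+1}$. Take a rigid triple and $u,u'\in E^{\bar T}$ with $\Delta=f(a,u)-f(a,u')>0$. For a placement $y$, let $I_y$ be the set of $(c+1)$-isolated constraints $x$ that have $x_T=y$ and avoid $N(y)$.

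By isolation, the variables of $x\in I_y$ outside $y$ occur in no other constraint of $C$ in $\cX_y$. So there are $y$-assignments $\psi,\psi'$ with $\psi(x)=(a,u)$ and $\psi'(x)=(a,u')$ for all $x\in I_y$ that agree on all other variables, and their values in $C$ differ by exactly $\Delta|I_y|/m$. They agree on $N(y)$, so Lemma~\ref{lem:pin} gives
\[
  \sum_y|I_y|\le\frac{2\eps m}{\Delta}\sum_yC(\cX_y)\le\frac{2r^c}{\Delta}\,\eps m .
\]
Every other $(c+1)$-isolated constraint $x$ contains a variable $v\in N(x_T)$, and by isolation the pair $(x_T,v)$ determines $x$. By \eqref{eq:count} and Lemma~\ref{lem:isolated},
\[
  r^{c+1}|\hC|\ge\sum_y|N(y)|\ge\Omega_L(m)-O(\eps m).
\]
This is $\Omega_L(m)$ once $\eps$ is small in terms of $L$.

\emph{Item 2.} Let $\eps_1$ be the error constant of Theorem~\ref{thm:complete}, Item~\ref{it:lower}. By Item~\ref{it:coarse} of that theorem, there is a constant $L'$ such that for $m\ge L'n^{c+1}$ the instance $C$ is with high probability a $(1\pm\eps_1/3)$ sparsifier of $\mu$. If $\eps\le\eps_1/3$, then $\hC$ is a $(1\pm\eps_1)$ sparsifier of $\mu$, so $|\hC|=\Omega(n^{c+1})$. For $m<L'n^{c+1}$ the preceding argument applies with $L=L'$, since $f$ is not balanced.
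\end{proof}

\subsection{Proof of the Upper Bounds}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:random}]
Any two $(1\pm\eps/3)$ sparsifiers of $\mu$ are $(1\pm\eps)$ sparsifiers of each other.

For Items 1 and 2, let $m_0$ be the sample size that Theorem~\ref{thm:complete} requires for error $\eps/3$, in Items~\ref{it:sharp} and~\ref{it:coarse} respectively. If $m\le m_0$, keep all of $C$. Otherwise keep its first $m_0$ constraints, each with weight $1/m_0$. With high probability this instance and $C$ are both $(1\pm\eps/3)$ sparsifiers of $\mu$.

For Item 3, $C$ is a $(1\pm\eps/3)$ sparsifier of $\mu$ by Theorem~\ref{thm:complete}, Item~\ref{it:coarse}. Item~\ref{it:sharp} of that theorem gives a $(1\pm\eps/3)$ sparsifier of $\mu$ for the predicate $\bar f$, of size $O(n^c\log n/\eps^2)$. Spreading the weight of each scope evenly over its at most $r!$ rearrangements turns it into one for $f$.
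\end{proof}

\subsection{Bounds for the $r$-Partite and Uniform Models}\label{sec:dictionary}

It remains to check that Definitions~\ref{def:exponent} and~\ref{def:balance} specialize to the notions used in \cite{BGP25}.

\begin{proof}[Proof of Theorem~\ref{thm:partite}]
With $r$ sorts we have $\bar f=f$, every tuple is a base, and $s\preceq_dt$ means $s\in\prod_i\{d_i,t_i\}$. So $t$ is minimal in $\supp f$ under $\preceq_d$ exactly when this subcube is a restriction to $\AND_{|t|_d}$. Hence the exponent is the number $c$ in the theorem.

A generalized $\AND_c$ gives a rigid triple $(T,a,E)$, with $E=\bigcup_iE_i\setminus\{a_i:i\in T\}$. So if $f$ is balanced, then every generalized $\AND_c$ is balanced. Conversely, suppose $f(a,\cdot)$ is not constant for some rigid triple. Then $f(a,u)\ne f(a,u')$ for some $u,u'\in E^{\bar T}$ that differ in one coordinate. Pick $d_i\in E\cap D_i$ for $i\in T$. By rigidity, $f$ vanishes on the subcube $\prod_{i\in T}\{a_i,d_i\}\times\{u,u'\}$ except possibly at $(a,u)$ and $(a,u')$. Neither of these two values is zero, since $f$ has no restriction to $\AND_{c+1}$. So the subcube is a generalized $\AND_c$ that is not balanced.

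Thus $\widehat c=c$ exactly when $f$ is balanced, and Items 1 and 2 of Theorem~\ref{thm:random} apply.
\end{proof}

We now recall the terminology of \cite[Section 7]{BGP25} for the uniform model. The histogram $\hist(t)$ records how often each symbol occurs in $t$, and $\Sym(f)(\hist(t))=r!\,\bar f(t)$. Let $H$ be the set of histograms of tuples in $\supp f$.
\begin{itemize}
\item $f$ is \emph{$k$-plentiful} if, for all $d\in D$ and $h\in H$, some $g\in H$ has $g_d\ge k$ and $g\le h$ outside $\{d\}$. It is \emph{precisely} $k$-plentiful if $k$ is the largest such integer.
\item $h\in H$ is \emph{$(d,k)$-tight} if $h_d=k$ and no other $g\in H$ has $g\le h$ outside $\{d\}$.
\item For $d\in E\subseteq D$, a histogram $h\in H$ is \emph{$(d,E)$-rigid} if it vanishes on $E\setminus\{d\}$ and every $g\in H$ with $g\le h$ outside $E$ equals $h$ outside $E$.
\item A precisely $k$-plentiful $f$ is \emph{marginally balanced} if, whenever $\hist(s)$ is $(d,k)$-tight and $(d,E)$-rigid, $f(s)$ is unchanged when the entries of $s$ in $E$ are replaced by arbitrary symbols of $E$.\footnote{In \cite{BGP25}, the requirement that entries outside $E$ stay fixed is written out for histograms but not for tuples. It is needed for the theorem. Without it, the relation $\{(1,2)\}$ over $\{0,1,2\}$ would fall in the third case with $k=0$, although it has fewer than $n^2$ distinct constraints.} $\Sym(f)$ is marginally balanced if the same holds for $\bar f$.
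\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
A base is now given by one symbol $d$, and $f$ is $k$-plentiful exactly when its exponent is at most $r-k$. So a precisely $k$-plentiful predicate has exponent $c=r-k$.

If $\hist(s)$ is $(d,k)$-tight and $(d,E)$-rigid, then $(T,s_T,E)$ is a rigid triple for $T=\{i:s_i\ne d\}$. So a balanced predicate is marginally balanced. Conversely, suppose $f(a,\cdot)$ is not constant for some rigid triple, and choose $u\in E^{\bar T}$ with $f(a,u)>0$. Fix $d\in E$. Some $w\in\supp f$ has $w\preceq_d(a,u)$ and $|w|_d\le c$. Since $w$ fits, rigidity makes it a rearrangement of $s=(a,d,\dots,d)$. Thus $\hist(s)\in H$, and rigidity of the triple shows that $\hist(s)$ is $(d,E)$-rigid and $(d,k)$-tight. So $f$ is not marginally balanced.

The same argument applies to $\bar f$. Hence the three cases of Theorem~\ref{thm:uniform} are those of Theorem~\ref{thm:random} with $L=1$.
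\end{proof}

\end{document}
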